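\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{ntn}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{hyp}[equation]{Hypothesis}
\newtheorem{cons}[equation]{Construction}
\newtheorem{rec}[equation]{Recollection}
\newtheorem{rem}[equation]{Remark}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
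\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\Spch}{\Spc^{\mathrm h}}
\newcommand{\Wh}{W^{\mathrm h}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\sD}{\mathscr D}
\newcommand{\sT}{\mathscr T}
\newcommand{\bE}{\mathbb E}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\unit}{\mathbf 1}
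\newcommand{\yon}{\mathrm h}
\newcommand{\Der}{\mathrm D}
\newcommand{\Dperf}{\mathrm D^{\mathrm{perf}}}
\newcommand{\MK}{\mathrm{Mod}\text{-}\cK}
\newcommand{\mK}{\mathrm{mod}\text{-}\cK}
\newcommand{\mL}{\mathrm{mod}\text{-}\cL}
\newcommand{\AI}{\bar\cA_{\cI}}
\newcommand{\tA}{\tilde A}
\newcommand{\tE}{\tilde E}
\newcommand{\tJ}{\tilde J}
\newcommand{\ideal}[1]{\langle #1\rangle}

\title{Closed immersions in tensor-triangular geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a rigid tensor triangulated category with a model, we prove that every closed subset of the spectrum is the spectrum of a tensor triangulated category with the same residue objects. More generally, every layer is realized by an immersion once its ideal is raised to the fifth power. In characteristic zero the square suffices, and this is optimal.
\end{abstract}

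\maketitle

\section{Introduction}

Consider an ideal $I$ in a commutative ring $R$ and an integer $q\ge1$. The quotient $R\to R/I^q$ has three familiar features.
\begin{enumerate}[\indent(A)]
\item Its kernel is $I^q$. The ideal $N=I/I^q$ satisfies $N^q=0$, and the ideals of $R/I^q$ containing~$N$ correspond bijectively to the ideals of $R$ containing~$I$.
\item It identifies $\Spec(R/I^q)$ with the closed subset $V(I)$. All closed subsets arise this way.
\item It does not change the residue fields at the points of $V(I)$.
\end{enumerate}

For a tensor triangulated category (tt-category) $\cK$, localization realizes the quasi-compact open subsets of $\Spc(\cK)$ as spectra. Nothing comparable has been available for closed subsets. Balmer, Kommerell and Van Rooy single out this gap in \cite[\S1 and Remark~2.15]{BKV}, and they develop an abelian substitute. To a Serre $\otimes$-ideal $\cI\subseteq\mK$ of finitely presented modules they attach the \emph{layer} $\AI=(\MK)/\Loc(\cI)$. Its points form the subset $\Wh(\cI)$ of the homological spectrum $\Spch(\cK)$, consisting of the homological primes that contain~$\cI$.

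In this paper we pass from layers back to tt-categories, and we establish (A), (B) and (C) for every rigid $\cK$ with a model. So $\cK=\cT^{\mathrm c}$ for a `big' tt-category $\cT$ as in Hypothesis~\ref{hyp}. Call a tt-functor $F\colon\cK\to\cL$ an \emph{immersion} if its image generates $\cL$, it is injective on homological spectra, and it does not change the residue objects $\kappa(\cH)$. Call it a \emph{closed immersion} if moreover it identifies $\Spc(\cL)$ with a closed subspace of $\Spc(\cK)$ and $\Spch(\cL)$ with the set of homological primes above that subspace (Definition~\ref{dfn:immersion}). Here are (B) and~(C).

\begin{thm}[Theorem~\ref{thm:closed} and Corollary~\ref{cor:closed}]\label{thm:closed-intro}
Every closed subset $Z\subseteq\Spc(\cK)$ is the image of a closed immersion $\cK\to\cL$. If the complement of $Z$ is quasi-compact, one can take for $\cL$ the perfect modules over a compact algebra $A$, in such a way that the localizing $\otimes$-ideals of $A$-modules correspond bijectively to those of $\cT$ supported on~$Z$.
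\end{thm}

This rests on the following version of (A), which holds for all layers, closed or not. The \emph{kernel} of a tt-functor is the Serre $\otimes$-ideal recording the morphisms that it kills, and powers of ideals are defined by composing morphisms (Notation~\ref{ntn:powers}).

\begin{thm}[Proposition~\ref{prop:exist} and Theorem~\ref{thm:main}]\label{thm:main-intro}
Let $\cI\subseteq\mK$ be a Serre $\otimes$-ideal and let $q\ge5$. There are an immersion $F\colon\cK\to\cL$ and a Serre $\otimes$-ideal $\cN\subseteq\mL$ such that
\[
\Ker(F)=\cI^q,\qquad \cN^q=0,\qquad \Spch(\cL)\cong\Wh(\cI),
\]
and such that $F$ induces a bijection between the Serre $\otimes$-ideals containing $\cN$ and those containing~$\cI$. If $\cK$ is $\bQ$-linear, the same holds for every $q\ge2$, and $F$ can be taken to come from a symmetric monoidal functor of $\infty$-categories.
\end{thm}

Some thickening is necessary. For $q=1$ the statement fails for the perfect complexes on two crossing lines over any field (Proposition~\ref{prop:sharp}). So the theorem is optimal in characteristic zero. We do not know whether $5$ can be lowered in general.

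The case where $\cI$ is maximal bears on the search for residue fields \cite{ICM,BKS}. It produces the analog of an Artinian local ring with prescribed residue field.

\begin{cor}\label{cor:residue-intro}
For every homological prime $\cH$ of $\cK$ there is a tt-functor $\cK\to\cL$ with kernel~$\cH^5$ such that $\cL$ has a single homological prime $\cN$. It satisfies $\cN^5=0$, and its residue object restricts to $\kappa(\cH)$.
\end{cor}

Our construction commutes with base change, and over a Thomason subset $Y$ it is unchanged by $Y$-completion (Proposition~\ref{prop:base}). This is a triangulated form of the isomorphism $R/I^q\cong\hat R/I^q\hat R$, whose abelian form is the main theorem of~\cite{BKV}.

The category $\cL$ depends on the choice of a resolution of the unit. For an ideal generated by a regular sequence, the $I$-adic resolution gives $\Dperf(R/I^q)$. In the final Section~\ref{sec:schemes} we also recover an arbitrary closed subscheme from its layer, with no thickening and no choice.

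\begin{thm}[Corollary~\ref{cor:schemes}]
There is a construction $\cI\mapsto\cO_\cI\in\MK$, using only the tensor triangulated structure, with the following property. If $\cI$ is the kernel of $\Dperf(X)\to\Dperf(Z)$ for a closed subscheme $Z$ of a quasi-compact quasi-separated scheme $X$, then $\cO_X\to\cO_Z$ is the unique morphism out of the unit of $\Der(X)$ that represents $\unit\to\cO_\cI$.
\end{thm}

Let us describe what we take from earlier work. The algebra structures come from Burklund's obstruction theory \cite{Bur}, applied as he does in a deformation of the kind introduced by Patchkoria and Pstr\k{a}gowski \cite{PP}. Towers and tensor products of such algebras are studied in \cite{LZ,MW}. The closest result to ours is due to Barthel, Hyslop and Ramzi \cite[Theorem~C]{BHR}. They apply Burklund's method to $\kappa(\cH)$ and show that every homological prime is the image of a tt-category with one-point homological spectrum. They leave the structure of those categories open, and Corollary~\ref{cor:residue-intro} sharpens their theorem in that direction.

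Our main new ingredient is the lifting theorem of Section~\ref{sec:lifting}. It says that the objects of $\cT$ living on the layer lift to the thickened category, and that these lifts are closed under retracts and under tensoring with arbitrary objects. This is what controls ideals, residue objects and the topology.

\section{Preliminaries and notation}

\begin{hyp}\label{hyp}
We fix a presentably symmetric monoidal stable $\infty$-category $\sT$ whose homotopy category $\cT$ is rigidly-compactly generated, and we set $\cK=\cT^{\mathrm c}$. Every essentially small, idempotent-complete, rigid tt-category with a symmetric monoidal stable model has this form. The present section does not use the model, so it applies to any rigidly-compactly generated tt-category.
\end{hyp}

\begin{rec}\label{rec:modules}
See \cite[\S1]{Kra} and \cite[\S2 and Appendix~A]{BKS}. The restricted Yoneda functor $\yon\colon\cT\to\cA=\MK$ is homological, conservative and monoidal, and every $\yon(t)$ is $\otimes$-flat. Hence
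\[
\Ann(t)=\{M\in\mK\mid M\otimes\yon(t)=0\}
\]
is a Serre $\otimes$-ideal. An object $E$ is pure-injective exactly when $\yon(E)$ is injective. All injective modules have this form, and $\Hom(t,E)\cong\Hom(\yon(t),\yon(E))$ for such $E$ and all~$t$. Every finitely presented module is the image of $\yon(u)$ for a morphism $u$ of~$\cK$.

A tt-functor $F\colon\cK\to\cL$ induces an exact monoidal functor $F_!$ on modules, left adjoint to restriction~$F^*$. The map $\Spch(F)$ is given by preimage under $F_!$; see \cite{BalSupp}.
\end{rec}

\begin{ntn}\label{ntn:powers}
For a Serre $\otimes$-ideal $\cI\subseteq\mK$ and a morphism $u$ of $\cK$, we write $u\in\cI$ to mean $\im\yon(u)\in\cI$. These morphisms form a $\otimes$-ideal of morphisms, which determines~$\cI$. We let $\cI^q$ be the smallest Serre $\otimes$-ideal containing all composites of $q$ morphisms in~$\cI$. For a tt-functor $F$ we put $\Ker(F)=\Ker(F_!\colon\mK\to\mL)$, so that $u\in\Ker(F)$ means $F(u)=0$.
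\end{ntn}

\begin{dfn}
A \emph{weak ring} is a morphism $\eta\colon\unit\to B$ in $\cT$ such that $B\otimes\eta$ is a split monomorphism. A \emph{weak $B$-module} is an object $E$ such that $\eta\otimes E$ is a split monomorphism. Equivalently, $E$ is a retract of some $B\otimes X$. A triangle $X\to X'\to X''$ is \emph{$B$-exact} if $B\otimes X\to B\otimes X'$ is a split monomorphism.

An object $t$ is a \emph{$q$-fold extension} of objects in a given class if there is a tower $0=t_q\to\dots\to t_0=t$ whose cones lie in that class.
\end{dfn}

\begin{rec}\label{rec:layers}
See \cite[\S\S2--3]{BKV}. The layer $\AI$ is locally coherent, with finitely presented part $(\mK)/\cI$. Let $\Inj(\cI)\subseteq\cT$ consist of the pure-injectives $E$ with $\Hom(M,\yon(E))=0$ for all $M\in\cI$. The functor $E\mapsto\bar E$ identifies $\Inj(\cI)$ with the injectives of~$\AI$, and $\Hom(M,\yon(E))\cong\Hom(\bar M,\bar E)$ for every module~$M$. The injective hull of $\bar\unit$ comes from a weak ring $\unit\to E_\cI$ with $\Ann(E_\cI)=\cI$.

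The homological primes $\cH\in\Spch(\cK)$ are the maximal Serre $\otimes$-ideals, and $\kappa(\cH)=E_\cH$. The surjection $\pi\colon\Spch(\cK)\to\Spc(\cK)$ of \cite{BalNil} is natural in $\cK$. It satisfies $\pi(\cH)\in\supp(c)$ if and only if $\yon(c)\notin\cH$, if and only if $c\otimes\kappa(\cH)\ne0$. Finally $\Wh(\cI)=\{\cH\mid\cI\subseteq\cH\}$.
\end{rec}

\begin{lem}\label{lem:weak}
Let $\eta\colon\unit\to B$ be a weak ring and $\cI=\Ann(B)$.
\begin{enumerate}[\rm(a)]
\item If $X\to X'\to X''$ is $B$-exact, every morphism from $X$ to a weak $B$-module extends to~$X'$.
\item A morphism $u\colon a\to b$ of $\cK$ lies in $\cI$ if and only if $\eta\otimes u\colon a\to B\otimes b$ is zero.
\item If $u$ is a composite of $q$ morphisms in $\cI$ and $t$ is a $q$-fold extension of weak $B$-modules, then $\Hom(u,t)=0$.
\item Every object of $\Inj(\cI)$ is a weak $B$-module.
\end{enumerate}
\end{lem}

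\begin{proof}
(a) For a weak $B$-module $E$, use the composite $X'\to B\otimes X'\to B\otimes X\to B\otimes E\to E$.

(b) By flatness, $u\in\cI$ means $\yon(B\otimes u)=0$. As $a$ is compact, this implies $\eta\otimes u=0$. Conversely, $\eta\otimes u=0$ gives $B\otimes\eta\otimes u=0$, hence $B\otimes u=0$.

(c) A morphism from $b$ to a weak $B$-module factors through $\eta\otimes b$, so the case $q=1$ follows from~(b). Therefore a morphism from a compact object to $t_k$ lifts to $t_{k+1}$ after precomposition with a morphism in~$\cI$. Repeat this $q$ times.

(d) The kernel of $\yon(\eta)$ is the union of the images of those $\yon(u)$, with $u\colon c\to\unit$, for which $\eta u=0$. By (b) it lies in $\Loc(\cI)$. For $E\in\Inj(\cI)$, the kernel of $\yon(\eta\otimes E)$ is $\ker\yon(\eta)\otimes\yon(E)$. This is a submodule of $\yon(E)$ lying in $\Loc(\cI)$, so it vanishes. As $\yon(E)$ is injective, $\yon(\eta\otimes E)$ has a retraction, which lifts to $\cT$ by Recollection~\ref{rec:modules}.
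\end{proof}

\begin{dfn}\label{dfn:immersion}
A tt-functor $F\colon\cK\to\cL$ between rigid tt-categories is an \emph{immersion} if the following hold.
\begin{enumerate}[\rm(i)]
\item The image of $F$ generates $\cL$ as a thick subcategory.
\item The map $\Spch(F)$ is injective.
\item Whenever $\Spch(F)$ sends $\cG$ to $\cH$, we have $F^*\kappa(\cG)\cong\kappa(\cH)$ as $\cK$-modules.
\end{enumerate}
It is a \emph{closed immersion with image $Z$} if in addition $\Spc(F)$ is a homeomorphism onto the closed subset $Z$ and the image of $\Spch(F)$ is $\pi^{-1}(Z)$.
\end{dfn}

\begin{rem}
Both classes are stable under composition. Closed immersions of quasi-compact quasi-separated schemes give closed immersions of tt-categories, by \cite[\S5]{BalNil} and~\cite{BC}. The definition also admits nilpotent extensions. This is forced by derived base change: pulling back $k[x]\to k$ along itself gives the inclusion of $k$ in an exterior algebra.
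\end{rem}

\section{Neighborhoods of a layer}

We fix a weak ring $\eta\colon\unit\to B$ and set $\cI=\Ann(B)$. Every Serre $\otimes$-ideal arises this way, for instance from $B=E_\cI$. We begin with a variant of the deformation used in \cite{PP} and \cite[\S4]{Bur}. We write $\map$ for mapping spectra, and we call a spectrum \emph{$m$-connective} if its homotopy groups vanish below degree~$m$.

\begin{cons}\label{cons:D}
Pass to a universe in which $\sT$ is small, and consider the presheaves of spectra on $\sT$ that take finite sums to products. Under Day convolution they form the universal presentably symmetric monoidal stable $\infty$-category receiving an additive symmetric monoidal functor $y$ from~$\sT$. Here $y(X)=\tau_{\ge0}\map(-,X)$ and $\map(y(X),G)=G(X)$.

Let $\sD$ be the quotient by the localizing subcategory generated by the total cofibers of $y(X)\to y(X')\to y(X'')$, for all $B$-exact cofiber sequences. This subcategory is a $\otimes$-ideal, since $B$-exactness is preserved by tensoring. Let $\nu\colon\sT\to\sD$ be induced by~$y$. We use three properties.
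\begin{enumerate}[\rm(D1)]
\item The functor $\nu$ is symmetric monoidal and additive, and it takes $B$-exact cofiber sequences to cofiber sequences.
\item If $E$ is a weak $B$-module, then $\map(\nu X,\nu E)=\tau_{\ge0}\map(X,E)$ for every~$X$.
\item There is a colimit-preserving symmetric monoidal functor $\real$ on $\sD$ with $\real\circ\,\nu\simeq\mathrm{id}$.
\end{enumerate}
The first holds by construction. By Lemma~\ref{lem:weak}(a), the presheaf $y(E)$ takes $B$-exact sequences to fiber sequences. So it is local, which gives (D2). The universal property gives (D3), with target the Ind-completion of $\sT^{\mathrm c}$ in the larger universe. That category contains $\sT$ as a full $\otimes$-subcategory closed under small colimits. We only realize objects built from the $\nu X$ by shifts and countable colimits, and these land in~$\sT$.
\end{cons}

\begin{dfn}
An object of $\sD$ has \emph{weight $\ge m$} if it is a finite extension of objects $\Sigma^{-k}\nu X$ with $k\ge m$. Such bounds add under tensor product, and $\Sigma$ lowers them by one. By (D2), for every weak $B$-module $E$,
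\begin{equation}\label{eq:vanish}
\map(M,\nu E)\text{ is $m$-connective if $M$ has weight}\ge m.
\end{equation}
\end{dfn}

\begin{cons}\label{cons:res}
A \emph{resolution of length $q$} consists of cofiber sequences in $\sT$
\[
J_{k+1}\xrightarrow{\,j_k\,}J_k\to E_k\qquad(0\le k<q)
\]
such that $J_0=\unit$, each $E_k$ is a weak $B$-module, and $B\otimes j_k=0$. The \emph{standard} resolution has $J_k=\fib(\eta)^{\otimes k}$ and $E_k=B\otimes J_k$.

Given a resolution, put $\tJ_k=\Sigma^{-k}\nu(\Sigma^kJ_k)$ and $\tE_k=\Sigma^{-k}\nu(\Sigma^kE_k)$. The sequences $\Sigma^kJ_k\to\Sigma^kE_k\to\Sigma^{k+1}J_{k+1}$ are $B$-exact. By (D1) they give cofiber sequences $\tJ_{k+1}\to\tJ_k\to\tE_k$, which realize to the original ones up to signs. Setting $V_k=\cone(\tJ_q\to\tJ_k)$, we get $V_q=0$ and cofiber sequences
\begin{equation}\label{eq:V}
V_{k+1}\to V_k\to\tE_k\qquad(0\le k<q).
\end{equation}
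Thus $V_k$ has weight $\ge k$. The cone $\Sigma\tJ_q$ of $\unit\to V_0$ has weight $\ge q-1$.
\end{cons}

\begin{dfn}
A \emph{$q$-th neighborhood} for $B$ consists of a resolution of length $q$ and an $\bE_4$-algebra structure on $V_0$ with the given unit $\unit\to V_0$. We denote this algebra by $\tA$ and its realization by $A$. So $A=\cone(J_q\to\unit)$ is an $\bE_4$-algebra in~$\sT$.
\end{dfn}

\begin{rec}\label{rec:Burklund}
We use \cite[Remark~1.6, Proposition~2.4 and Lemma~2.6]{Bur} in the following form. Let $J\to\unit$ be a morphism with cone $V$ in a presentably symmetric monoidal stable $\infty$-category, and let $n\ge1$. There are objects $X_r$ for $r\ge1$, each a finite extension of objects
\[
\Sigma^{-1-n-c}(\Sigma^{n+1}J)^{\otimes r}\qquad\text{with }c\ge0,
\]
with the following property. If $\Hom(\Sigma^{-1}X_r,V)=0$ for all $r\ge2$, then $\unit\to V$ is the unit of an $\bE_n$-algebra structure. This algebra is the colimit of $\bE_n$-algebras $\unit=R^0\to R^1\to\cdots$, where $R^r$ is obtained from $R^{r-1}$ by freely adjoining a nullhomotopy of a morphism $X_r\to R^{r-1}$.
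\end{rec}

\begin{prop}\label{prop:exist}
Neighborhoods exist in the following cases.
\begin{enumerate}[\rm(a)]
\item If $q\ge5$, every resolution of length $q$ extends to a $q$-th neighborhood. The resulting $A$ admits an $\bE_4$-map to every $\bE_4$-algebra in $\sT$ that is a weak $B$-module.
\item If $B$ is a commutative algebra in $\sT$, then for every $q\ge1$ the standard resolution extends to a $q$-th neighborhood with $\tA$ commutative.
\item If $\cK$ is $\bQ$-linear, every Serre $\otimes$-ideal is $\Ann(B)$ for a commutative algebra $B$ in~$\sT$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) This is Burklund's argument. Apply Recollection~\ref{rec:Burklund} to $\tJ_q\to\unit$ with $n=4$. The object $X_r$ has weight $\ge5+r(q-5)\ge q$. By \eqref{eq:vanish} and~\eqref{eq:V}, every morphism from an object of weight $\ge q$ to $V_0$ is zero. So the algebra structure exists. If $R$ is an $\bE_4$-algebra and a weak $B$-module, then $\Hom(X_r,\nu R)=0$ for all $r$. Hence the unit of $\nu R$ extends step by step to an $\bE_4$-map $\tA\to\nu R$, which we realize.

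(b) The partial totalization $\Tot_{q-1}((\nu B)^{\otimes\bullet+1})$ is a commutative algebra. Its unit is the cone of $\fib(\nu\eta)^{\otimes q}\to\unit$ by \cite[Proposition~2.14]{MNN17}, and $\fib(\nu\eta)^{\otimes q}=\tJ_q$.

(c) Write $\varepsilon\colon\unit\to E$ for the weak ring $E_\cI$. Let $B=\Sym(E)\otimes_{\Sym(\unit)}\unit$ be the free commutative algebra on this pointed object. Rationally $\Sym(\unit)=\unit[t]$, so $B$ is the cone of $t-1$ on $\bigoplus_k\Sym^kE$. That is, $B=\colim_k\Sym^kE$. Each $\Sym^kE$ is the image of the averaging idempotent on $E^{\otimes k}$, which fixes $\varepsilon^{\otimes k}$. By Lemma~\ref{lem:weak}(b) and compactness, $u\in\Ann(B)$ if and only if $\varepsilon^{\otimes k}\otimes u=0$ for some $k\ge1$. Since $E$ is a weak ring, some morphism $E^{\otimes k}\to E$ carries $\varepsilon^{\otimes k}$ to~$\varepsilon$. So the condition amounts to $\varepsilon\otimes u=0$, that is, to $u\in\cI$.
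\end{proof}

\begin{cons}\label{cons:S}
Given a neighborhood, the left $A$-modules in $\sT$ form a presentably $\bE_3$-monoidal stable $\infty$-category, and the free module functor is $\bE_3$-monoidal \cite[\S\S4.8.5 and 5.1.4]{HA}. The homotopy category $\cS$ of these modules is therefore \emph{symmetric} monoidal, and the free module functor $f^*\colon\cT\to\cS$ is a tt-functor. Its right adjoint $f_*$ is conservative, preserves coproducts and satisfies the projection formula. The objects $f^*(c)$ for $c\in\cK$ are compact dualizable generators, so $\cS$ is rigidly-compactly generated. We write
\[
F\colon\cK\to\cL=\cS^{\mathrm c}
\]
for the restriction of $f^*$. Its image generates $\cL$, and $\yon\circ f_*=F^*\circ\yon$.
\end{cons}

\begin{prop}\label{prop:kernel}
For a $q$-th neighborhood, $F$ kills a morphism $u\colon a\to b$ if and only if $u$ is a composite of $q$ morphisms in $\cI$. In particular $\Ker(F)=\cI^q$.
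\end{prop}

\begin{proof}
By adjunction, $F(u)=0$ means that $a\to b\to A\otimes b$ is zero. As $A\otimes b$ is a $q$-fold extension of the weak modules $E_k\otimes b$, Lemma~\ref{lem:weak}(c) gives one implication.

For the other, we claim the following. If $j\colon X\to X'$ satisfies $B\otimes j=0$ and $x\colon a\to X$ has compact source, then $jx$ factors through a morphism $a\to a'$ in~$\cI$. Indeed, write $X'=\colim a_i$ as a filtered colimit of compact objects. Then $jx$ factors through some $u_i\colon a\to a_i$. Since $\eta\otimes jx=0$, we have $\eta\otimes u_i=0$ after enlarging~$i$, so $u_i\in\cI$.

Now if $F(u)=0$, then $u$ factors as $a\to J_q\otimes b\to\dots\to J_0\otimes b=b$. Apply the claim $q$ times.
\end{proof}

\section{Lifting weak modules}\label{sec:lifting}

In commutative algebra, a module killed by $I$ is a module over $R/I^q$ in exactly one way. We now prove the substitute for this fact on which the rest of the paper depends.

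\begin{lem}\label{lem:lift}
Let $R$ be an $\bE_1$-algebra in $\sD$ such that $C=\cone(\unit\to R)$ has weight $\ge w\ge1$. Let $E$ be a weak $B$-module.
\begin{enumerate}[\rm(a)]
\item The object $\nu E$ admits a left $R$-module structure.
\item Let $M$ and $N$ be left $R$-modules, where the underlying object of $M$ has weight $\ge0$ and that of $N$ is $\nu E$. Then $\map_R(M,N)$ is $0$-connective, and
\[
\pi_0\map_R(M,N)\to\pi_0\map(M,N)
\]
is surjective. It is bijective if $w\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We construct $R$-modules $M_0\to M_1\to\cdots$ and a morphism $\nu E\to M_0$ in $\sD$, such that each $Q_i=\cone(\nu E\to M_i)$ has weight $\ge0$ and each $Q_i\to Q_{i+1}$ is zero. Then $\colim Q_i=0$, so $\nu E$ is equivalent to the module $\colim M_i$.

Start with $M_0=R\otimes\nu E$, for which $Q_0=C\otimes\nu E$. Given $M_i$, the boundary $Q_i\to\Sigma\nu E$ vanishes by~\eqref{eq:vanish}, so $M_i\to Q_i$ has a section. Extend the section to an $R$-linear map $R\otimes Q_i\to M_i$ and let $M_{i+1}$ be its cone. Then $Q_{i+1}$ is the cone of $R\otimes Q_i\to Q_i$, which is a retraction of the unit map $Q_i\to R\otimes Q_i$. Hence $Q_i\to Q_{i+1}$ is zero, and $Q_{i+1}\simeq\Sigma C\otimes Q_i$ has weight $\ge0$.

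(b) The bar resolution of $M$ gives $\map_R(M,N)=\Tot\map(R^{\otimes\bullet}\otimes M,N)$, with codegeneracies induced by the unit of~$R$. So $\Tot_0=\map(M,N)$, and the fiber of $\Tot_k\to\Tot_{k-1}$ is
\[
\Sigma^{-k}\map(C^{\otimes k}\otimes M,N).
\]
By \eqref{eq:vanish} this fiber is $k(w-1)$-connective. Hence all $\Tot_k$ are $0$-connective and the transition maps are surjective on~$\pi_0$. If $w\ge2$ they are bijective on $\pi_0$ and surjective on~$\pi_1$. The Milnor sequence now gives all the assertions.
\end{proof}

From now on we fix a $q$-th neighborhood with $q\ge2$. Lemma~\ref{lem:lift} applies to $R=\tA$ with $w=q-1$.

\begin{cons}\label{cons:sharp}
For each weak $B$-module $E$, choose an $\tA$-module structure on $\nu E$ and let $E^\sharp\in\cS$ be its realization. Thus $f_*(E^\sharp)=E$. By (D2) and Lemma~\ref{lem:lift}(b), every morphism $E\to E'$ of weak $B$-modules in $\cT$ is the image under $f_*$ of a morphism $E^\sharp\to E'^\sharp$.

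Since $f_*$ is conservative, $E^\sharp$ is independent of the choice up to an isomorphism lifting the identity of~$E$. In the same way, $(-)^\sharp$ preserves finite sums and retracts, and
\begin{equation}\label{eq:linear}
(X\otimes E)^\sharp\cong f^*(X)\otimes E^\sharp\qquad\text{for all }X\in\cT.
\end{equation}
If $q\ge3$, the lifts of morphisms to $\tA$-modules are unique up to homotopy. In that case $(-)^\sharp$ is an additive functor, $f_*(E^\sharp)=E$ naturally, and \eqref{eq:linear} is natural in $X$ and~$E$.
\end{cons}

\begin{thm}\label{thm:lifting}
With the above notation, the following hold.
\begin{enumerate}[\rm(a)]
\item Let $\varepsilon\colon\unit\to E$ be a weak ring which is a weak $B$-module. Then the adjoint morphism $\unit_\cS\to E^\sharp$ is a weak ring, and $F_!^{-1}(\Ann(E^\sharp))=\Ann(E)$. In particular $B^\sharp$ is a weak ring.
\item Every $E^\sharp$ is a weak $B^\sharp$-module. Conversely, if $N\in\cS$ is a weak $B^\sharp$-module, then $f_*N$ is a weak $B$-module and there is an isomorphism $N\cong(f_*N)^\sharp$ lifting the identity.
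\item The unit $\unit_\cS$ is a $q$-fold extension of weak $B^\sharp$-modules.
\end{enumerate}
\end{thm}

\begin{proof}
Let $C=\cone(\unit\to\tA)$, which has weight $\ge1$.

(a) Let $M$ be $\nu E$ with its module structure. The bar resolution of the second factor writes $M\otimes_{\tA}M$ as the colimit of modules $S_0\to S_1\to\cdots$ with
\[
S_0=M\otimes\nu E\qquad\text{and}\qquad S_k/S_{k-1}\simeq\Sigma^kM\otimes C^{\otimes k}\otimes\nu E.
\]
These have weight $\ge0$. By Lemma~\ref{lem:lift}(b), a retraction $E\otimes E\to E$ of $E\otimes\varepsilon$ lifts to a module map $S_0\to M$. The obstruction to extending from $S_{k-1}$ to $S_k$ lies in $\pi_{-1}\map_{\tA}(S_k/S_{k-1},M)$, which vanishes by the same lemma. We obtain a module map $\mu\colon M\otimes_{\tA}M\to M$.

Tensoring $\tA\to M$ with $M$ gives the composite of $M\otimes\nu\varepsilon\colon M\to S_0$ with $S_0\to M\otimes_{\tA}M$. Followed by $\mu$, this is the identity on underlying objects, hence an automorphism of~$M$. After realization, $E^\sharp$ is a weak ring.

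For $u\colon a\to b$ in $\cK$, the induced morphism $F(a)\to E^\sharp\otimes F(b)$ is adjoint to $\varepsilon\otimes u$. So Lemma~\ref{lem:weak}(b) gives the formula for annihilators.

(b) As $E$ is a retract of $B\otimes E$, the object $E^\sharp$ is a retract of $B^\sharp\otimes f^*(E)$ by~\eqref{eq:linear}. This proves the first assertion.

For the converse, let $M$ be $\nu B$ with its module structure. Tensoring with $M$ is a $\sD$-linear colimit-preserving endofunctor of left $\tA$-modules. It therefore has the form $\beta\otimes_{\tA}-$ for an $\tA$-bimodule $\beta$ with underlying left module $M$ \cite[Theorem~4.8.4.1]{HA}. This description is compatible with realization. Consider also the bimodule $\beta'=M\otimes\beta$, on which $\tA$ acts from the left through the first factor and from the right through the second.

Bimodules are left modules over $R=\tA\otimes\tA^{\mathrm{op}}$. The cone of $\unit\to R$ is an extension of $C$ and $\tA\otimes C$, so it has weight $\ge1$. Thus Lemma~\ref{lem:lift}(b) applies to $R$, and a factorization $B\to B\otimes B\to B$ of the identity lifts to bimodule maps $\beta\to\beta'\to\beta$. Their composite is invertible, so $\beta$ is a retract of~$\beta'$.

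Now realize and apply $-\otimes_AN$, for any $N\in\cS$. With $X=f_*(B^\sharp\otimes N)$, we find that $B^\sharp\otimes N$ is a retract of
\[
B^\sharp\otimes f^*(X)\cong(B\otimes X)^\sharp.
\]
If $N$ is a weak $B^\sharp$-module, we get morphisms $i\colon N\to E^\sharp$ and $r\colon E^\sharp\to N$ with $ri=\mathrm{id}$, where $E=B\otimes X$. Then $f_*N$ is a retract of $E$, hence a weak $B$-module. Lift $f_*(r)$ to $r'\colon E^\sharp\to(f_*N)^\sharp$. The morphism $r'i$ lifts the identity of $f_*N$, so it is an isomorphism.

(c) We put module structures on the objects $V_k$ inductively, starting with $V_0=\tA$. Suppose $V_k$ has one. The object $\Sigma^kV_k$ has weight $\ge0$ and $\Sigma^k\tE_k=\nu(\Sigma^kE_k)$. By Lemma~\ref{lem:lift}, the morphism $V_k\to\tE_k$ of \eqref{eq:V} lifts to a module map. Its fiber is a module with underlying object~$V_{k+1}$. The realization of this tower has cones $\Sigma^{-k}(\Sigma^kE_k)^\sharp$, which are weak $B^\sharp$-modules by~(b).
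\end{proof}

\section{The immersion attached to a layer}

We keep a $q$-th neighborhood for $B$ with $q\ge2$, and we set $\cN=\Ann(B^\sharp)\subseteq\mL$. Together with Proposition~\ref{prop:exist}, the next result proves Theorem~\ref{thm:main-intro} and Corollary~\ref{cor:residue-intro}.

\begin{thm}\label{thm:main}
The functor $F\colon\cK\to\cL$ has the following properties.
\begin{enumerate}[\rm(a)]
\item We have $\Ker(F)=\cI^q$, $F_!^{-1}(\cN)=\cI$ and $\cN^q=0$.
\item The map $\cJ'\mapsto\cJ=F_!^{-1}(\cJ')$ is an isomorphism of posets
\[
\{\text{Serre $\otimes$-ideals of $\mL$ containing $\cN$}\}\xrightarrow{\ \sim\ }\{\text{Serre $\otimes$-ideals of $\mK$ containing $\cI$}\}.
\]
Corresponding ideals satisfy $E_{\cJ'}\cong(E_\cJ)^\sharp$, and therefore $f_*(E_{\cJ'})\cong E_\cJ$.
\item The functor $F$ is an immersion, and the image of $\Spch(F)$ is $\Wh(\cI)$.
\end{enumerate}
\end{thm}

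\begin{proof}
(a) The first two formulas are Proposition~\ref{prop:kernel} and Theorem~\ref{thm:lifting}(a). By Theorem~\ref{thm:lifting}(c), every $y\in\cL$ is a $q$-fold extension of weak $B^\sharp$-modules. If $u\colon x\to y$ is a composite of $q$ morphisms in $\cN$, then $\Hom(u,y)=0$ by Lemma~\ref{lem:weak}(c), so $u=0$.

(b) Let $\cJ'\supseteq\cN$ and $\cJ=F_!^{-1}(\cJ')$, which contains $\cI$ by~(a). The object $E_{\cJ'}$ lies in $\Inj(\cN)$, so it is a weak $B^\sharp$-module by Lemma~\ref{lem:weak}(d). By Theorem~\ref{thm:lifting}(b) we may identify it with $P^\sharp$, where $P=f_*(E_{\cJ'})$.

We have $\Hom(M,\yon(P))=\Hom(F_!M,\yon(E_{\cJ'}))$. This is exact in $M$ and vanishes on $\cJ$, so $P\in\Inj(\cJ)$. Consider the morphism $\unit\to P$ adjoint to the unit of $E_{\cJ'}$. If it kills $u\colon c\to\unit$, then $F(u)\in\cJ'$ by Lemma~\ref{lem:weak}(b), so $u\in\cJ$. Hence $\bar\unit\to\bar P$ is a monomorphism into an injective of the layer of~$\cJ$. It follows that
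\[
P\cong E_\cJ\oplus P_1,
\]
where $\unit\to P$ has zero component in $P_1$. Lifting this decomposition gives $E_{\cJ'}\cong(E_\cJ)^\sharp\oplus P_1^\sharp$, and by adjunction the unit has zero component in $P_1^\sharp$. Since $\bar\unit\to\bar E_{\cJ'}$ is essential, $P_1^\sharp$ vanishes in the layer of $\cJ'$. It belongs to $\Inj(\cJ')$, so it is zero.

Thus $E_{\cJ'}\cong(E_\cJ)^\sharp$. In particular $\cJ'=\Ann((E_\cJ)^\sharp)$ is determined by $\cJ$, and our map is injective.

Conversely let $\cJ\supseteq\cI$. Then $E_\cJ$ is a weak $B$-module by Lemma~\ref{lem:weak}(d). The ideal $\Ann((E_\cJ)^\sharp)$ contains $\cN$ by Theorem~\ref{thm:lifting}(b), and it has preimage $\cJ$ by Theorem~\ref{thm:lifting}(a). So our map is bijective. It preserves intersections, hence it is an isomorphism of posets.

(c) By (b), it suffices to show that every $\cG\in\Spch(\cL)$ contains $\cN$. Theorem~\ref{thm:lifting}(c) implies $\kappa(\cG)\otimes B^\sharp\ne0$. So $\Ann(\kappa(\cG)\otimes B^\sharp)$ is a proper Serre $\otimes$-ideal containing both $\cG$ and~$\cN$. As $\cG$ is maximal, $\cN\subseteq\cG$.
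\end{proof}

There is a parallel statement for big objects. We write $\ideal{-}$ for the generated localizing $\otimes$-ideal. For a Thomason subset $Y$, we write $\cT_Y$ for the one generated by the compact objects supported on~$Y$, and $e_Y\to\unit\to f_Y$ for its idempotent triangle \cite{BF}.

\begin{prop}\label{prop:loc}
The map $\cU\mapsto\ideal{f^*\cU}$ is a bijection from the localizing $\otimes$-ideals of $\cT$ generated by weak $B$-modules onto the localizing $\otimes$-ideals of~$\cS$. If $B$ is compact with support~$Z$, the former are exactly the localizing $\otimes$-ideals contained in $\cT_Z$.
\end{prop}

\begin{proof}
Theorem~\ref{thm:lifting}(c) gives $\ideal{N}=\ideal{B^\sharp\otimes N}$ for all $N\in\cS$. By Theorem~\ref{thm:lifting}(b), every localizing $\otimes$-ideal of $\cS$ is therefore generated by objects $E^\sharp$. By \eqref{eq:linear} we have $B^\sharp\otimes f^*(E)\cong f^*(B)\otimes E^\sharp$, and this object has $E^\sharp$ as a retract. Hence $\ideal{f^*E}=\ideal{E^\sharp}$, which proves surjectivity.

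By the projection formula, $f_*$ maps $\ideal{f^*\cU}$ into~$\cU$. So a weak $B$-module $E$ lies in $\cU$ if and only if $E^\sharp\in\ideal{f^*\cU}$. This proves injectivity.

If $B$ is compact then $\cT_Z=\ideal{B}=\ideal{e_Z}$. So $\cT_Z$ contains all weak $B$-modules, and $\ideal{t}=\ideal{e_Z\otimes t}=\ideal{B\otimes t}$ for every $t\in\cT_Z$.
\end{proof}

We now show that the exponent cannot be $1$. The argument applies to all tt-functors, whether or not they come from a model.

\begin{prop}\label{prop:sharp}
Let $k$ be a field, let $R=k[x,y]/(xy)$, and let $\cI=\Ann(R')$ for the normalization $R'=k[x]\times k[y]$. No immersion $F\colon\Dperf(R)\to\cL$ has kernel $\cI$.
\end{prop}

\begin{proof}
Suppose that $F$ is one, and put $s=x+y$. As $s$ divides $x$ in $R'$, the composite $R\xrightarrow{x}R\to\cone(s)$ lies in $\cI$. So $x=se$ for some $e$ in the commutative ring $\End(\unit_\cL)$, and then $y=s(1-e)$. From $xy=0$ we get
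\[
ey^2=0\qquad\text{and}\qquad(1-e)x^2=0.
\]
The object $c=\cone(s^3)$ is supported at the origin, which carries a single homological prime \cite[\S5]{BalNil}. Since $F$ is an immersion, $\supp(F(c))$ has at most one point. As $\cone(e)\otimes\cone(1-e)=0$, one of these two cones tensors $F(c)$ to zero. By symmetry we may assume that $e$ acts invertibly on~$F(c)$. Then $F$ kills the composite $R\xrightarrow{y^2}R\to c$. This morphism is not in $\cI$, because $y^2\ne0$ in $R'/s^3=k[x]/x^3\times k[y]/y^3$.
\end{proof}

\section{Closed subsets}

For a general layer the image of $\Spc(F)$ is only proconstructible. We turn to the layers that cut out closed subsets and determine the topology of $\Spc(\cL)$.

\begin{rec}\label{rec:closed}
Let $\Lambda\subseteq\cK$ be a $\otimes$-multiplicative class of objects and $Z=\bigcap_{a\in\Lambda}\supp(a)$. Every closed subset has this form. By \cite[3.15--3.17]{BKV}, the Serre $\otimes$-ideal
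\[
\cI_\Lambda=\{M\in\mK\mid M\otimes\yon(a)=0\text{ for some }a\in\Lambda\}
\]
is generated by the kernels of the coevaluations $\unit\to\yon(a^\vee\otimes a)$ for $a\in\Lambda$, and $\Wh(\cI_\Lambda)=\pi^{-1}(Z)$.
\end{rec}

Write $[-,-]$ for the internal hom of $\cA$. Since representable modules are dualizable, a presentation of $M\in\mK$ shows that $[M,-]$ preserves finitely presented modules and that
\begin{equation}\label{eq:hom}
[M,M']\otimes P\cong[M,M'\otimes P]\qquad\text{for all $M'$ and all $\otimes$-flat $P$.}
\end{equation}

\begin{lem}\label{lem:finite}
Let $\cI$ be arbitrary and $q\ge3$. For every $x\in\cL$ there is $N\in\mK$ such that
\[
\yon\big(f_*(x\otimes E^\sharp)\big)\cong N\otimes\yon(E)\qquad\text{for all }E\in\Inj(\cI).
\]
\end{lem}

\begin{proof}
As $q\ge3$, each $y\in\cL$ defines an additive functor $G_y=\Hom(y,(-)^\sharp)$ on $\Inj(\cI)$. Call an additive functor on $\Inj(\cI)$ \emph{good} if it is isomorphic to $\Hom(M,\yon(-))$ for some $M\in\mK$.

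Restricting corepresentable functors to injectives gives an exact fully faithful embedding of $(\AI)^{\mathrm{op}}$ into the additive functors on $\Inj(\cI)$. Its image consists of the finitely presented functors, so it is closed under extensions. Moreover the finitely presented objects of $\AI$ are closed under kernels, cokernels and extensions. Hence the same holds for good functors.

It follows that the objects $y$ for which all $G_{\Sigma^iy}$ are good form a thick subcategory of~$\cL$. It contains the image of $F$, because $G_{F(c)}=\Hom(c,-)$. So it is all of~$\cL$.

Choose $M$ with $G_{x^\vee}\cong\Hom(M,\yon(-))$. For $c\in\cK$ and $E\in\Inj(\cI)$ we have $c^\vee\otimes E\in\Inj(\cI)$. Using \eqref{eq:linear}, we obtain isomorphisms natural in $c$:
\[
\Hom\big(c,f_*(x\otimes E^\sharp)\big)\cong\Hom\big(x^\vee,(c^\vee\otimes E)^\sharp\big)\cong\Hom\big(M,\yon(c^\vee\otimes E)\big)\cong[M,\yon(E)](c).
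\]
By \eqref{eq:hom}, we can take $N=[M,\unit]$.
\end{proof}

\begin{thm}\label{thm:closed}
Suppose that $\Ann(B)=\cI_\Lambda$ as in Recollection~\ref{rec:closed}. For every $q$-th neighborhood with $q\ge3$, the functor $F\colon\cK\to\cL$ is a closed immersion with image~$Z$.
\end{thm}

\begin{proof}
Write $\cI=\cI_\Lambda$ and $\varphi=\Spc(F)$. By Theorem~\ref{thm:main}, $F$ is an immersion and $\Spch(F)$ has image $\pi^{-1}(Z)$. So $\varphi$ has image~$Z$. We show that for each $x\in\cL$ there is $c\in\cK$ with
\begin{equation}\label{eq:supp}
\supp(x)=\varphi^{-1}(\supp(c)).
\end{equation}
Then the topology of $\Spc(\cL)$ is induced by $\varphi$. Since this space is $T_0$, the map $\varphi$ is injective, hence an embedding.

Take $N$ as in Lemma~\ref{lem:finite}, choose an epimorphism $p\colon\yon(b)\to N$ with $b\in\cK$, and put $E=E_\cI$. The source and target of $p\otimes\yon(E)$ lie in the image of $\yon$, so they are $\otimes$-flat. Applying \eqref{eq:hom} twice gives
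\[
[N,p]\otimes\yon(E)\cong[N,p\otimes\yon(E)]\cong[N,\unit]\otimes p\otimes\yon(E),
\]
which is an epimorphism. So the finitely presented cokernel of $[N,p]$ lies in $\Ann(E)=\cI_\Lambda$, and it is killed by $\yon(a)$ for some $a\in\Lambda$. Therefore
\[
[N\otimes\yon(a),\,p\otimes\yon(a)]\cong[N,p]\otimes\yon(a^\vee\otimes a)
\]
is an epimorphism. Evaluating at $\unit$ shows that $p\otimes\yon(a)$ has a section. As $\cK$ is idempotent-complete, $N\otimes\yon(a)\cong\yon(c)$ for some $c\in\cK$.

Let $\cG\in\Spch(\cL)$ have image $\cH$, so that $\kappa(\cG)\cong\kappa(\cH)^\sharp$ by Theorem~\ref{thm:main}(b). Since $\pi(\cH)\in Z$, we have $\yon(a)\notin\cH$. The Serre $\otimes$-ideal $\{M\mid M\otimes\yon(a)\in\cH\}$ is thus proper and contains $\cH$, so it equals~$\cH$. As $f_*$ and $\yon$ are conservative, we get
\[
x\otimes\kappa(\cG)=0\iff N\otimes\yon(\kappa(\cH))=0\iff N\in\cH\iff\yon(c)\in\cH.
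\]
This proves \eqref{eq:supp}, because $\Spch(\cL)\to\Spc(\cL)$ is surjective.
\end{proof}

\begin{cor}\label{cor:closed}
Every closed subset $Z\subseteq\Spc(\cK)$ is the image of a closed immersion. If $Z$ has quasi-compact complement, one can arrange that $A$ is compact and that $f^*$ induces a bijection between the localizing $\otimes$-ideals of $\cT$ contained in $\cT_Z$ and those of~$\cS$.
\end{cor}

\begin{proof}
For the first assertion apply Proposition~\ref{prop:exist}(a) and Theorem~\ref{thm:closed} to $B=E_{\cI_\Lambda}$ and $q=5$. For the second, write $Z=\supp(a)$ and use instead the compact weak ring $B=a^\vee\otimes a$ with its standard resolution. Then $A$ is compact. As $B$ is a retract of each of its positive tensor powers, $\Ann(B)=\cI_\Lambda$ for $\Lambda=\{B^{\otimes n}\}_{n\ge0}$. Conclude by Theorem~\ref{thm:closed} and Proposition~\ref{prop:loc}.
\end{proof}

\begin{exa}
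Let $\cT$ be the stable homotopy category and $p$ an odd prime. The Moore spectrum $B=\mathbb S/p$ is a weak ring, and the standard resolution gives $A=\mathbb S/p^q$. For $q\ge5$, the spectrum of perfect $\mathbb S/p^q$-modules is thus the chain of chromatic primes at $p$ of heights $1\le n\le\infty$. Its residue objects are the Morava $K$-theories, by~\cite{BC}.

Here no closed immersion with the same image comes from a symmetric monoidal functor of $\infty$-categories. Indeed $f_*(\unit)$ would be an $\bE_\infty$-ring in which $p$ is nilpotent, and such a ring is $K(n)$-acyclic for all finite~$n$ by \cite{MNN15}. So in general one has to allow $\cL$ a model that is less than symmetric monoidal, as \cite{BHR} also observe for points.
\end{exa}

We finish with functoriality. Recall from \cite[Definition~5.1]{BKV} that a tt-functor is an \emph{equivalence over} a Thomason subset $Y$ if it identifies the objects supported on $Y$ with those supported on the preimage of~$Y$. Completion along $Y$ is an example \cite[Recollection~5.20]{BKV}.

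\begin{prop}\label{prop:base}
Let $g^*\colon\sT\to\sT'$ be a colimit-preserving symmetric monoidal functor between categories as in Hypothesis~\ref{hyp}, with restriction $G\colon\cK\to\cK'$. Let $A$ come from a $q$-th neighborhood for~$B$.
\begin{enumerate}[\rm(a)]
\item The algebra $g^*A$ comes from a $q$-th neighborhood for $g^*B$, and $\Ann(g^*B)$ is generated by $G_!(\cI)$. In particular it equals $\cI_{G(\Lambda)}$ if $\cI=\cI_\Lambda$.
\item If $G$ is an equivalence over $Y$ and $\Wh(\cI)\subseteq\pi^{-1}(Y)$, then the induced tt-functor from $\cL$ to the category $\cL'$ of perfect $g^*A$-modules is an equivalence.
\item Suppose that $A$ is given by Proposition~\ref{prop:exist}(a) and that $g^*(\eta)$ is a split monomorphism. For compact $B$ the latter means $\cI\subseteq\Ker(G)$. Then $G$ factors through~$F$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The functor $g^*$ preserves weak modules, exact sequences and resolutions, relative to $B$ and $g^*B$. So it induces a symmetric monoidal functor between the deformations that commutes with $\nu$ and~$\real$. This gives the first assertion.

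Write $\fib(\eta)=\colim c_i$ as a filtered colimit of compact objects. The morphisms $u_i\colon c_i\to\unit$ lie in~$\cI$. By Lemma~\ref{lem:weak}(b), $\Ann(g^*B)$ contains $G_!(\cI)$, and each of its morphisms with target $\unit$ factors through some $G(u_i)$. By rigidity, a Serre $\otimes$-ideal is generated by its morphisms with target~$\unit$. This proves the second assertion, and the last follows from Recollection~\ref{rec:closed}.

(b) If $B\otimes f_Y$ were nonzero, its annihilator would lie in a homological prime. That prime would contain $\cI$ and all compact objects supported on $Y$, contrary to the hypothesis. So $B\in\cT_Y$, and hence $A\in\cT_Y$.

For $c\in\cK$, the map $\Hom(c,t)\to\Hom(G(c),g^*t)$ is bijective for compact $t\in\cT_Y$, by \cite[Lemma~5.6]{BKV} and duality. Both sides are homological in $t$ and preserve coproducts, so it is bijective for all $t\in\cT_Y$. Taking $t=A\otimes d$ with $d\in\cK$ shows that $\cL\to\cL'$ is fully faithful on generators, hence fully faithful.

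For essential surjectivity, let $N$ be a $g^*A$-module receiving no nonzero map from the objects $g^*A\otimes G(c)$ with $c\in\cK$. The underlying object of $N$ lies in $\cT'_{Y'}$, where $Y'$ is the preimage of~$Y$, because $g^*A$ does. The category $\cT'_{Y'}$ is generated by objects $G(c)$, so $N=0$. Thus the image of $\cL$ generates $\cL'$, and it is thick because $\cL$ is idempotent-complete.

(c) Let $g_*$ be right adjoint to $g^*$. By the projection formula $\eta\otimes g_*(\unit)\cong g_*g^*(\eta)$, so the commutative algebra $g_*(\unit)$ is a weak $B$-module. Proposition~\ref{prop:exist}(a) gives an $\bE_4$-map $A\to g_*(\unit)$, that is, an $\bE_4$-map $g^*A\to\unit$. Applying $g^*$ and extending scalars along this map gives the factorization.
\end{proof}

\section{Example: Closed subschemes}\label{sec:schemes}

\begin{exa}
Let $I\subseteq R$ be generated by a regular sequence of length $d$, and take $B=R/I$ in $\Der(R)$. The sequences $I^{k+1}\to I^k\to I^k/I^{k+1}$ form a resolution. Indeed, their third terms are $R/I$-modules, and they arise by derived base change from the ideal of the variables in $\bZ[x_1,\dots,x_d]$. There the powers have linear free resolutions, so the inclusions lift to matrices of linear forms, which vanish modulo~$I$.

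For $q\ge5$ we obtain $A=R/I^q$. Its algebra structure is the usual one, since it is a discrete quotient of the unit. Hence $F$ is $\Dperf(R)\to\Dperf(R/I^q)$.
\end{exa}

For closed subschemes one can also dispense with the thickening, and read the structure sheaf off the layer. The following definition is modeled on definable closure in the model theory of modules; see \cite{Pre}. It does not use a model.

\begin{dfn}
Let $\cI$ be a Serre $\otimes$-ideal, with weak ring $\varepsilon\colon\unit\to E_\cI$. A morphism $x\colon c\to E_\cI$ with $c\in\cK$ is \emph{definable} if the composite $c\to E_\cI\to\cone(\varepsilon)$ factors through a morphism $w\colon c\to e$ of $\cK$ with $\Hom(w,E_\cI)=0$. Definable morphisms are closed under sums and precomposition. So they form a submodule $\cO_\cI\subseteq\yon(E_\cI)$, which contains~$\varepsilon$.
\end{dfn}

Taking the fiber $u\colon d\to c$ of $w$ gives an equivalent condition: there is a morphism $u$ in $\cK$ such that $\Hom(u,E_\cI)$ is injective and $xu$ factors through~$\varepsilon$.

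\begin{thm}\label{thm:definable}
Let $\eta\colon\unit\to B$ be a weak ring and $\cI=\Ann(B)$. Suppose that every morphism from a compact object to $\cone(\eta)$ factors through some $e\in\cK$ with $\Hom(e,B)=0$. Then $E_\cI$ is the pure-injective envelope of $B$, and $\cO_\cI\cong\yon(B)$ compatibly with the units.
\end{thm}

\begin{proof}
Let $\iota\colon B\to P$ be the pure-injective envelope, so $\yon(\iota)$ is an injective hull. The double character dual of the cohomological functor $\yon(B)$ is an injective module containing $\yon(B)$, so it has $\yon(P)$ as a summand. Consequently, for $u$ in $\cK$, the condition $\Hom(u,B)=0$ implies $\Hom(u,P)=0$. For $u\in\cI$ this gives $\Hom(\im\yon(u),\yon(P))=0$, by Lemma~\ref{lem:weak}(c) and injectivity. Thus $P\in\Inj(\cI)$.

Let $x\colon c\to B$ have compact source. Factor $c\to\cone(\eta)$ through $e$ as in the hypothesis, and let $u\colon d\to c$ be the fiber of $c\to e$. Since $\Hom(e,P)=0$, we have:
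\begin{equation}\label{eq:def}
\Hom(u,P)\text{ is injective, and $xu$ factors through }\eta.
\end{equation}
In particular $xu\ne0$ if $x\ne0$. So $\im\yon(\eta)$ is essential in $\yon(B)$, and hence in $\yon(P)$. The module $\yon(P)$ has no nonzero submodule in $\Loc(\cI)$, whereas $\ker\yon(\eta)\in\Loc(\cI)$. Therefore $\bar\unit\to\bar P$ is an essential monomorphism in $\AI$, and $P=E_\cI$. Now \eqref{eq:def} says that $\yon(B)\subseteq\cO_\cI$.

Conversely, let $x\colon c\to P$ be definable. Choose a triangle $b\xrightarrow{v}d\xrightarrow{u}c$ in $\cK$ with $\Hom(u,P)$ injective and $xu=\iota y$ for some $y\colon d\to B$. Then $\iota yv=0$, so $yv=0$ because $\yon(\iota)$ is a monomorphism. Hence $y=x'u$ for some $x'\colon c\to B$. From $xu=\iota x'u$ we get $x=\iota x'$.
\end{proof}

\begin{cor}\label{cor:schemes}
Let $Z$ be a closed subscheme of a quasi-compact quasi-separated scheme $X$, and let $\cI$ be the kernel of $\Dperf(X)\to\Dperf(Z)$. Up to isomorphism, $\cO_X\to\cO_Z$ is the unique morphism $\unit\to B$ in the quasi-coherent derived category $\Der(X)$ whose image under $\yon$ is isomorphic, under $\unit$, to $\unit\to\cO_\cI$.
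\end{cor}

\begin{proof}
By adjunction and Lemma~\ref{lem:weak}(b), $\cI=\Ann(\cO_Z)$. The cone of $\cO_X\to\cO_Z$ has cohomology only in degree $-1$. By \cite[Proposition~9.6.1.2]{SAG}, it is a filtered colimit of perfect complexes $e$ with cohomology in degrees $\le-1$. These satisfy $\Hom(e,\cO_Z)=0$, so Theorem~\ref{thm:definable} applies.

For uniqueness, suppose that $\yon(B)\cong\yon(\cO_Z)$ under $\unit$. For an affine open $j\colon U\to X$ we have $H^n(U,B)=\Hom(\unit,\Sigma^nB\otimes Rj_*\cO_U)$, and this depends only on $\yon(B)$ because $\yon$ is monoidal. So $B$ is a sheaf in degree zero, and $\cO_X\to B$ is a surjection whose kernel is the ideal of~$Z$.
\end{proof}

\begin{rem}
A discrete quotient of $\cO_X$ has a unique commutative algebra structure with the given unit, and the modules over $\cO_Z$ in the model of $\Der(X)$ form $\Der(Z)$. So the layer determines the closed immersion $\Der(X)\to\Der(Z)$, and the model is needed only in this last step. When $Z$ is a reduced closed point, Theorem~\ref{thm:definable} recovers the computation of the residue object in~\cite{BC}.
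\end{rem}

\end{document}
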